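\documentclass[aip,jcp,reprint]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Isotropic Ordering of Octahedral Junctions at Positive Temperature
and the Size Limit of Uniaxial Self-Assembly}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Almost all perfect assemblies of isotropic three-colored octahedral junctions are
uniaxial. For the corresponding spin model, the three-state Potts antiferromagnet on
the \textbf{\textit{reo}} net, the isotropic order has been regarded as metastable.
We prove that it is the stable one. At every sufficiently low positive temperature,
the infinite net has exactly six periodic pure phases, and all are isotropic.
We also determine the distribution of assemblies in a periodic cube of any side $L$.
A stacking fault costs a free energy of about $2k_\mathrm{B}Te^{-8\beta}$ per unit
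area, where $\beta=|J|/k_\mathrm{B}T$. The uniaxial order therefore ends at the
asymptotically sharp size $L_\mathrm{c}=\sqrt{2\beta}\,e^{4\beta}$, and orthorhombic
assemblies occur in a window around it, with an explicit limit law.
For $d$-colored junctions in every dimension $d\ge3$, we show likewise that there are
exactly $d!$ periodic pure phases at low temperature, all isotropic.
\end{abstract}

\maketitle

\section{Introduction}

A system with many ground states can select its low-temperature order in two ways.
One kind of order may be shared by most ground states. Another may admit more thermal
excitations, which is the mechanism of order by disorder.\cite{villain}
If the two kinds differ and the residual entropy is not extensive, the outcome depends
on the size of the system.

Saito\cite{saito1} found a striking example of the first kind of selection.
His junction consists of three orthogonal segments of different colors, and only ends
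of the same color can be joined. He showed that a perfect assembly has an axis of a
single color, and that each layer perpendicular to it takes one of two orientations
freely. Almost all assemblies are thus uniaxial. They are the ground states of the
three-state Potts antiferromagnet on the \textbf{\textit{reo}} net of corner-sharing
octahedra. From the count and from simulations, he concluded that the tetragonal order
has the lowest free energy at very low temperatures and that the isotropic order is
metastable. His simulations near the transition favored an orthorhombic order.
He later extended the ground-state problem to $d$ colors in dimension $d$, and reported
that the dominant order depends on the parity of $d$.\cite{saito2}
We know of no earlier rigorous result on the ordered phases of these models at
positive temperature.

Here we determine the equilibrium order at all sufficiently low temperatures.
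In the thermodynamic limit it is isotropic, for every $d\ge3$. For $d=3$ we locate the
size at which the uniaxial order gives way to it. The cause is a small excitation.
If the four bonds around a square of junctions alternate between two colors, these
colors can be exchanged at an energy of $8|J|$. The squares that cross a stacking
fault show three colors and lack this excitation. The resulting loss grows with the
area of the fault, whereas the stacking entropy does not.

Several of the ideas we use come from earlier work. Selection among ground states by
their low-lying excitations was formulated by Slawny\cite{slawny} and made rigorous for
many models by Bricmont and Slawny.\cite{BS} From them we take the plan of summing over
small excitations before defining contours. The gonihedric Ising model has similarly
layered ground states, and its low-temperature series indicate that the layered phases
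are suppressed.\cite{PW} The passage from estimates on a torus to all periodic Gibbs
states follows the ideas of Biskup and Koteck\'y\cite{BK} and of Hadas and
Peled,\cite{HP} who also combine it with disagreement percolation.
Besides basic facts on Gibbs states,\cite{georgii} our proofs quote three general
results,\cite{timar,vdB,FILS} each stated where it is used.

Section~\ref{sec:model} defines the model and states three theorems.
Section~\ref{sec:pref} derives the free energy of faults and bounds their probability.
Section~\ref{sec:res} deduces the theorems and compares them with the earlier picture,
and Sec.~\ref{sec:sum} concludes. Two counting arguments are given in the Appendix.

\section{Model and Quantities of Interest}
\label{sec:model}

The junctions are the vertices of $\mathbb{Z}^d$, $d\ge3$, or of the torus
$(\mathbb{Z}/L\mathbb{Z})^d$, $L\ge3$. A configuration $s$ gives one of $d$ colors to
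each edge. Let $h_v$ be the number of pairs of perpendicular edges at $v$ that have the
same color. The weight of $s$ is
\begin{equation}
x^{H(s)},\qquad H=\sum_v h_v,\qquad x=e^{-\beta},
\end{equation}
with $\beta=|J|/k_\mathrm{B}T$. For $d=3$, the midpoints of the edges form the
\textbf{\textit{reo}} net, and this is the model of Ref.~\onlinecite{saito1}.
We write $\mu_L$ for the Gibbs distribution on the torus. A Gibbs state on
$\mathbb{Z}^d$ is \emph{periodic} if it is invariant under $d$ independent translations.

Let $N_c$ be the number of edges of color $c$ at $v$, and $k$ the number of axes along
which the two edges at $v$ differ. Subtracting the $d-k$ collinear pairs from
$\sum_c\binom{N_c}{2}$ gives
\begin{equation}
h_v=k+\frac12\sum_c(N_c-2)^2 .
\label{eq:h}
\end{equation}
A vertex with $h_v=0$ is \emph{perfect}. It has a \emph{label} $\pi_v$, the bijection
that assigns to each axis its color. Any other vertex is a \emph{defect} and has
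$h_v\ge2$. Indeed, two of the $N_c$ are odd if $k=1$, and all are even if $k=0$.

A ground state has no defects, so that each lattice line has one color. It is
\emph{uniform} if all labels coincide. The $d!$ uniform states are the isotropic
assemblies. A unit square with four perfect corners is \emph{twisted} if its edges show
more than two colors, that is, if two opposite edges differ. We write $P(g)$ for the
number of twisted squares in a ground state $g$.

Throughout, $x$ is positive and smaller than a constant $x_0(d)$. The positive
constants $C,c$ and those implied by $O(\cdot)$ depend only on $d$ and may change from
line to line.

\begin{theorem}\label{th:inf}
The periodic Gibbs states are exactly the mixtures of $d!$ extremal states $\mu^\pi$,
one for each label. The state $\mu^\pi$ is invariant under translations, and under every
lattice rotation or reflection combined with the corresponding permutation of colors.
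An edge along axis $i$ has color $\pi(i)$ with a probability $p=1-O(x^4)$ independent of
$i$, and each other color with probability $(1-p)/(d-1)$. Truncated two-spin
correlations decay exponentially.
\end{theorem}

In particular, the inequivalence $\xi$ of the sublattices, introduced in
Ref.~\onlinecite{saito1}, is exactly zero in every periodic pure phase.

To read off an assembly from a configuration $s$ on the torus, we give each line its
most frequent color, breaking ties arbitrarily. We call the result $\hat s$.

\begin{theorem}\label{th:fin}
For every $L\ge3$, the expected fraction of edges on which $s\ne\hat s$ is $O(x^2)$.
The law of $\hat s$ is within $O(x^2)$ in total variation of a distribution on ground
states of the form
\begin{equation}
Q(g)\propto e^{-[x^8+\theta(g)]P(g)},\qquad |\theta(g)|\le Cx^{10}.
\label{eq:Q}
\end{equation}
\end{theorem}

For $d=3$ we use Saito's classification.\cite{saito1} A nonuniform ground state is
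specified by its single-colored axis, the color of this axis, and a nonconstant cyclic
sequence of $L$ layer orientations. Let $n$ be the number of changes of orientation
(stacking faults), which is even. Then $P=2nL^2$. There are $6$ ground states with
$n=0$ and $18\binom{L}{n}$ for each even $n\ge2$. For $n>0$, let $\phi$ be the fraction
of layers in the first orientation. The color frequencies on the three sublattices are
$(\phi,1-\phi,0)$, $(1-\phi,\phi,0)$, and $(0,0,1)$. In the terms of
Ref.~\onlinecite{saito1}, the order is tetragonal for $\phi=1/2$ and orthorhombic for
other $\phi\in(0,1)$. We put
\begin{equation}
\lambda=L\exp(-2L^2x^8).
\end{equation}

\begin{theorem}\label{th:cross}
Let $x\to0$ and $L\to\infty$. For $d=3$, the assembly $\hat s$ behaves as follows.

(a) If $\lambda\to\infty$, it is nonuniform with probability tending to one, and
$\phi\to1/2$ in probability.

(b) If $\lambda\to\lambda_0\in(0,\infty)$, the probabilities of $n=0$ and of $n=2k\ge2$
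tend to
\begin{equation}
\frac{1}{3\cosh\lambda_0-2}\quad\text{and}\quad
\frac{3\lambda_0^{2k}/(2k)!}{3\cosh\lambda_0-2}.
\label{eq:poisson}
\end{equation}
Given $n=2k$, the limiting density of $\phi$ is proportional to $[\phi(1-\phi)]^{k-1}$.

(c) If $\lambda\to0$, it is uniform with probability tending to one.

For every $d\ge3$ there is a constant $A$ such that the probability of a uniform
$\hat s$ tends to one if $L^2x^8\ge A\ln L$, and to zero if $L^2x^8\le\frac15\ln L$.
\end{theorem}

If $L/L_\mathrm{c}\to a\in(0,\infty)$, where
\begin{equation}
L_\mathrm{c}=\sqrt{2\beta}\,e^{4\beta},
\end{equation}
then $\ln\lambda=4\beta[1-a^2+o(1)]$. Case (a) thus holds for $a<1$ and case (c) for
$a>1$. Table~\ref{tab} lists the regimes.

\begin{table}
\caption{\label{tab}Equilibrium order on the \textbf{\textit{reo}} net for
$T\to0$ and $L\to\infty$.}
\begin{ruledtabular}
\begin{tabular}{lll}
limit of $\lambda$ & stacking & order\\
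\hline
$\infty$ & $\phi\to1/2$ & tetragonal\\
finite, positive & Eq.~(\ref{eq:poisson}) & orthorhombic or isotropic\\
$0$ & no faults & isotropic\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Excitations and Preference for Isotropic Order}
\label{sec:pref}

In this section, $L$ exceeds a large constant $L_0(d)$. The geometric definitions also
apply to $\mathbb{Z}^d$. Distances are measured in the maximum norm, and the distance to
an edge is that to its nearer end. A set is \emph{$r$-connected} if any two of its
points are joined within it by steps of length at most $r$.

\subsection{Repair of small defects}

The color of a line does not change at a perfect vertex. This gives the
\emph{line rule}: if two configurations differ on an edge, they continue to differ along
its line, in both directions, until a defect of one of them is reached.

\begin{lemma}\label{lem:fill}
If all surface vertices of a box are perfect, the edges between its interior vertices
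can be recolored so that all its vertices are perfect.
\end{lemma}

\begin{proof}
Let the box be $\prod_i[a_i,b_i]$. Color each line along axis $i$ with the color it has
at the lower face $v_i=a_i$. Lines lying in the surface keep their colors. Fix a color,
and let $f_i(v)$ be the indicator that the line through $v$ along axis $i$ now has it.
The function $G=\sum_if_i-1$ vanishes on the lower faces.

Let $A_j$ act on functions by setting the $j$th coordinate equal to $a_j$. Since
$A_if_i=f_i$, we have $\prod_j(1-A_j)G=0$. This expresses $G(v)$ through values on the
lower faces, so $G=0$. Hence all vertices of the box are perfect in the new coloring.
At a surface vertex, the new and old labels agree on $d-1$ axes and therefore on all.
Thus no edge at a surface vertex has changed.
\end{proof}

Fix $K=10d$ and $R=5K$. A \emph{cluster} is a maximal $R$-connected set of defects.
It is \emph{small} if it has fewer than $K$ vertices, and \emph{large} otherwise.
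Let $U(X)$ be the set of vertices within distance $2K$ of $X$. A \emph{repair} of a small
cluster $X$ is a recoloring of edges with both ends in $U(X)$ that makes all of $U(X)$
perfect.

A repair exists. Start with the cubes of side $2$ centered at the points of $X$, and
repeatedly replace two intersecting boxes by the smallest box containing both. This
ends with disjoint boxes of side less than $2K$. They lie in $U(X)$ and their interiors
cover $X$. Their surfaces are therefore perfect, and Lemma~\ref{lem:fill} applies.
The repair is unique by the line rule, since $U(X)$ contains no whole line.

The sets $U(X)$ of different small clusters are disjoint. Repairing all small clusters
of $s$ gives its \emph{skeleton} $\omega$, which retains the large clusters with
unchanged energies. The color of an edge in $\omega$ depends on $s$ only within a bounded
distance.

Conversely, let $\omega$ have no small clusters. Call $X$ \emph{admissible} if it is
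$R$-connected, has $1\le|X|<K$, and is farther than $R$ from the defects of $\omega$.
An \emph{excitation} with support $X$ is a recoloring inside $U(X)$ whose defects in
$U(X)$ are exactly $X$. Let $z_\omega(X)$ be the sum of $x^{\text{energy}}$ over these
excitations, and put $z_\omega(X)=0$ if $X$ is not admissible. By the uniqueness of
repairs, the total weight of the configurations with skeleton $\omega$ is
\begin{equation}
W(\omega)=x^{H(\omega)}\,\Xi(z_\omega),\qquad
\Xi(z)=\sum_{\mathcal X}\prod_{X\in\mathcal X}z(X).
\label{eq:W}
\end{equation}
Here $\mathcal X$ runs over families of sets at mutual distances greater than $R$.
We have $z_\omega(X)\le Cx^{2|X|}$, and the line rule gives $z_\omega(X)=0$ for $|X|=1$.

\begin{lemma}\label{lem:list}
In an excitation with at most four defects, the changed edges form a star (edges with a
common vertex), two disjoint edges, a path of three edges, or a unit square.
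With at most three defects, they form a star.
\end{lemma}

\begin{proof}
If every end of a changed edge is a defect, these edges form a triangle-free graph on at
most four vertices, which gives the list. Suppose that some end $v$ stays perfect.
Its label has changed on at least two axes. By the line rule, four half-lines from $v$
lead to four distinct defects. These are all the defects, and they determine $v$.
Hence $v$ is the only perfect end, the four defects are its neighbors, and the changed
edges form a star.
\end{proof}

\subsection{Contours}

An edge $e=uv$ of a skeleton is a \emph{fault} if $u$ and $v$ are perfect and
$\pi_u\ne\pi_v$. The pair $(e,j)$ is a \emph{rung} if $\pi_u(j)\ne\pi_v(j)$. The axis $j$
is then perpendicular to $e$, and every fault carries at least two rungs. A unit
translate of $(e,j)$ along $j$ is again a rung unless one of its ends is a defect.
Rungs thus line up into \emph{ladders}. On the torus, a ladder either ends next to a
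defect on both sides or is \emph{closed} and has $L$ rungs.

Defects and ends of faults are called \emph{irregular}. A \emph{contour} $\gamma$ is a
maximal $2R$-connected set of irregular vertices, recorded by its set $D_\gamma$ of
defects and its set $F_\gamma$ of rungs. It is \emph{short} if it fits in a box of side
$L/2$ (on $\mathbb{Z}^d$, if it is finite), and \emph{long} otherwise.

For a set $\Gamma$ of contours, let $D_\Gamma$ and $F_\Gamma$ be the unions, and let
$P_\Gamma$ count the twisted squares that contain a fault of $\Gamma$. The twisted squares
are exactly the squares between consecutive rungs of a ladder, and each arises in this
way once or twice. Hence
\begin{equation}
\tfrac12|F_\Gamma|-C|D_\Gamma|\le P_\Gamma\le|F_\Gamma| .
\label{eq:PF}
\end{equation}

In a finite contour without closed ladders, each fault lies on ladders of two
directions, and both end at defects. Each coordinate of an irregular vertex is therefore
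within $1$ of the same coordinate of some defect of the contour. The projection on any
axis is $2R$-connected and has at most $3|D_\gamma|$ points. Such a contour thus satisfies
\begin{equation}
\text{$\gamma$ fits in a box of side $6R|D_\gamma|$.}
\label{eq:side}
\end{equation}

Let $\bar\gamma$ be the set of vertices within distance $R$ of $\gamma$. These sets are
connected and mutually disjoint. The coloring of the edges that meet $\bar\gamma$ is the
\emph{pattern} of $\gamma$. A skeleton $\omega'$ is a \emph{reduction} of $\omega$ by
$\Gamma$ if its contours are exactly those of $\omega$ outside $\Gamma$, each with the same
pattern up to a permutation of colors.

\emph{Erasing a short contour.} We use the following lemma of Tim\'ar:\cite{timar}
if $S\subset\mathbb{Z}^d$ is connected and $O$ is a component of its complement, then the
vertices of $O$ adjacent to $S$ form a $1$-connected set. Take $S=\bar\gamma$, which we
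can view in $\mathbb{Z}^d$ because $\gamma$ is short. No irregular vertex lies within
distance $2$ of these boundary vertices. They and their neighbors therefore share one
label $\pi_O$. Let $\pi$ be this label for the outer component. Put the uniform state
$\pi$ on $\bar\gamma$, and in each bounded component $O$ apply the color permutation that
takes $\pi_O$ to $\pi$. The result is a reduction by $\gamma$.

Erasure has an inverse, \emph{insertion}, which applies to any skeleton without irregular
vertices within $2R$ of $\gamma$. Permute the colors of the pattern so that its outer label
is the label found on $\bar\gamma$, write it there, and permute the colors in each bounded
component to match.

\emph{Erasing all long contours.} On the torus, erase the short contours of $\omega$ in a
fixed order. We call the result $\omega^*$ the \emph{background}. Replace it by a fixed
uniform state, and insert the short contours in the reverse order. This gives a reduction
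$\omega'$ of $\omega$ by all its long contours. The pair $(\omega^*,\omega')$ determines
$\omega$, by inserting the patterns of $\omega'$ into $\omega^*$.

\subsection{Free energy of faults}

\begin{lemma}\label{lem:tension}
If $\omega'$ is a reduction of $\omega$ by $\Gamma$, then
\begin{equation}
\ln\frac{\Xi(z_\omega)}{\Xi(z_{\omega'})}
=-x^8P_\Gamma+O\big(x^{10}|F_\Gamma|+x^4|D_\Gamma|\big).
\label{eq:tension}
\end{equation}
\end{lemma}

\begin{proof}
Put $\Delta z=z_\omega-z_{\omega'}$ and interpolate linearly between the two activities.
The derivative $\partial\ln\Xi/\partial z(X)$ is the probability that no member of the
random family $\mathcal X$ lies within $R$ of $X$. A set $Y$ is a member with probability
at most $z(Y)$, so the derivative is $1-O(x^4)$. The left side of
Eq.~(\ref{eq:tension}) therefore equals
\begin{equation}
\sum_X\Delta z(X)+O\Big(x^4\sum_X|\Delta z(X)|\Big).
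\label{eq:interp}
\end{equation}

Excitations within a bounded distance of $D_\Gamma$ contribute $O(x^4|D_\Gamma|)$ to both
sums, and we disregard them. Elsewhere, admissibility is the same for $\omega$ and
$\omega'$. So is the relative label $\pi_u^{-1}\pi_v$ of an edge with perfect ends, unless
the edge is a fault of $\Gamma$. If $U(X)$ contains no such fault, the two skeletons differ
by a color permutation on each component of $U(X)$, and $\Delta z(X)=0$. There remain
$O(|F_\Gamma|)$ sets $X$. Those with $|X|\ge5$ contribute $O(x^{10}|F_\Gamma|)$.
For the others we go through Lemma~\ref{lem:list}. By Eq.~(\ref{eq:h}), a vertex with
exactly one changed edge has energy $2$.

(i) \emph{Stars and two disjoint edges.} At most one vertex meets several changed edges,
and its labels in $\omega$ and $\omega'$ differ by a color permutation. Each such edge set
therefore contributes equally to $z_\omega$ and $z_{\omega'}$. In particular,
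$\Delta z(X)=0$ for $|X|\le3$. The error term in Eq.~(\ref{eq:interp}) is thus
$O(x^{12}|F_\Gamma|+x^8|D_\Gamma|)$.

(ii) \emph{Paths.} Group them by their middle edge $e$. If $e$ is not a fault of $\Gamma$,
each path has the same weight in both skeletons. If it is, then it is far from the defects
of the other contours, and all $(2d-1)^2$ paths are admissible. Whatever the labels, each
end of $e$ offers one collinear edge of the color of $e$ and two perpendicular edges of
every other color. By Eq.~(\ref{eq:h}), the energy depends only on the old and new colors
of the three edges. The total weight of the group is hence the same in both skeletons.

(iii) \emph{Squares.} Each corner has $k=2$. Its energy is $2$ if its two edges exchange
colors, and at least $3$ otherwise. A total energy of at most $9$ requires an exchange at
three corners. This forces opposite edges to have equal old colors, and then the fourth
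corner is an exchange as well. The weight of a square is therefore $x^8+O(x^{10})$ if it
is untwisted and $O(x^{10})$ if it is twisted. A square without a fault of $\Gamma$ has the
same weight in both skeletons. A square with such a fault is untwisted in $\omega'$.
Summing over the squares gives Eq.~(\ref{eq:tension}).
\end{proof}

\subsection{Probability of contours}

A \emph{droplet} of $s$ is a short contour of its skeleton or a small cluster $X$. In the
latter case $D_\gamma=X$, $|X|\ge2$, and $F_\gamma=\emptyset$. Let $B_\gamma$ be the smallest
box containing all vertices within $R$ of the droplet. Its side is at most $C|D_\gamma|$
by Eq.~(\ref{eq:side}). Repairing or erasing $\gamma$ changes no edge that has an end
outside $B_\gamma$. With a large constant $C_1$, put
\begin{equation}
w(\gamma)=(C_1x^2)^{|D_\gamma|}e^{-x^8|F_\gamma|/3}.
\end{equation}

\begin{lemma}\label{lem:peierls}
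Let $E$ be the event that given distinct droplets $\gamma_1,\dots,\gamma_m$ occur, where
$m\ge0$. Then
\begin{equation}
\mu_L(E)\le\prod_lw(\gamma_l).
\label{eq:peierls}
\end{equation}
If $L>x^{-10}$, the probability that $E$ occurs and that the set of long contours is
$\Gamma$ is at most $d!\prod_{\gamma\in\Gamma}w(\gamma)\prod_lw(\gamma_l)$.
\end{lemma}

\begin{proof}
Given the skeleton, prescribed small clusters occur with probability at most
$\prod z_\omega(X)$. It thus suffices to treat contours. For any reduction,
Eqs.~(\ref{eq:W}), (\ref{eq:PF}), and (\ref{eq:tension}) give
\[
W(\omega)\le(2x^2)^{|D_\Gamma|}e^{-2x^8|F_\Gamma|/5}\,W(\omega').
\]

A short contour has at most $C^{|D_\gamma|}$ patterns. To see this, specify the colors of
all edges at vertices within distance $1$ of $D_\gamma$. This fixes the colors of the two
sides of every ladder, so a known label can be carried across any edge with perfect ends.
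Every perfect vertex of $\bar\gamma$ is reached in this way from a neighbor of a defect.
Erasing $\gamma$ is hence at most $C^{|D_\gamma|}$-to-one. Erasing the prescribed contours
one at a time proves Eq.~(\ref{eq:peierls}).

In the same way, there are at most $d!\,C^{|D_\Gamma|}d^{2|F_\Gamma|/L}$ backgrounds with
contours $\Gamma$. The additional factors specify one label and two colors per closed
ladder. The last factor is $\exp O(x^{10}|F_\Gamma|)$ for $L>x^{-10}$. Erasing all long
contours and then applying Eq.~(\ref{eq:peierls}) gives the second claim.
\end{proof}

The cost per rung is very small, so the usual exponential bound on the number of contours
is of no use. The following estimate, proved in the Appendix, replaces it.

\begin{lemma}\label{lem:count}
On the torus, $\sum_\gamma x^{|D_\gamma|}e^{-x^9|F_\gamma|}\le1$ if the sum runs over
(a) the contours without closed ladders that have a defect at a given vertex, or
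(b) the contours with a given nonempty set of closed ladders.
\end{lemma}

Put $\tilde w(\gamma)=w(\gamma)e^{x^9(|D_\gamma|+|F_\gamma|)}$. For a contour, $\tilde w$ is
at most the summand of Lemma~\ref{lem:count} times $x^{|D_\gamma|/2}e^{-x^8|F_\gamma|/4}$.
It follows that, for every vertex $v$,
\begin{equation}
\sum_{\text{droplets }\gamma:\ v\in B_\gamma}\tilde w(\gamma)\,x^{-|D_\gamma|/4}\le Cx^{7/2}.
\label{eq:short}
\end{equation}
Indeed, the small clusters give $O(x^{4-1/2})$, and the short contours give at most
$\sum_{m\ge K}Cm^dx^{m/4}$. The bound is uniform in $L$, so it also holds on $\mathbb{Z}^d$.

A long contour has closed ladders or, by Eq.~(\ref{eq:side}), at least $L/12R$ defects.
There are at most $d^2L^{d-1}$ possible closed ladders. For $L>x^{-10}$ we have
$x^8L>L^{1/5}$, and Lemma~\ref{lem:count} gives
\begin{align}
\sum_{\gamma\text{ long}}\tilde w(\gamma)
&\le L^dx^{L/24R}+\big(1+e^{-x^8L/4}\big)^{d^2L^{d-1}}-1\nonumber\\
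&\le\exp(-L^{1/6}).
\label{eq:long}
\end{align}

\section{Results and Discussion}
\label{sec:res}

\subsection{Ordered phases of the infinite net}

\begin{proof}[Proof of Theorem~\ref{th:inf}]
Let $\nu$ be a periodic Gibbs state and $\Lambda$ a cube of $L^d$ vertices. On the edges
inside $\Lambda$, both $\nu$ and $\mu_L$ lie within a factor $\exp O(\beta L^{d-1})$ of the
distribution with free boundaries. For any function $Y$ of these edges, Jensen's
inequality gives
\begin{equation}
\nu(Y)\le\ln\mu_L(e^Y)+O(\beta L^{d-1}).
\label{eq:jensen}
\end{equation}

\emph{Step 1: Eq.~(\ref{eq:peierls}) holds for $\nu$.} The event $E$ is local. Let $q$ be
the right side of Eq.~(\ref{eq:peierls}). Place $M$ well-separated translates of $E$ by
periods of $\nu$ in $\Lambda$, with $M$ of order $L^d$, and let $N$ count those that occur.
For $t>0$, expanding the product in $e^{tN}$ and using Eq.~(\ref{eq:peierls}) gives
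$\mu_L(e^{tN})\le[1+(e^t-1)q]^M$. Equation~(\ref{eq:jensen}) with $L\to\infty$ yields
$t\,\nu(E)\le(e^t-1)q$. Now let $t\to0$.

\emph{Step 2: there is no infinite contour.} Remove a shell of bounded thickness from
$\Lambda$, so that irregularity in the remaining cube $\Lambda'$ is determined by the
edges inside $\Lambda$. The rim of $\Lambda'$ consists of its vertices within $2R$ of its
complement. Let $N$ now count the irregular vertices that are $2R$-connected to the rim
through irregular vertices of $\Lambda'$. On the torus, $N$ is at most the sum of
$|D_\gamma|+|F_\gamma|$ over the long contours and the short contours that meet the rim.
Lemma~\ref{lem:peierls} and Eqs.~(\ref{eq:short}) and (\ref{eq:long}) give
\[
\mu_L\big(e^{x^9N}\big)\le d!\exp\Big[\sum\tilde w(\gamma)\Big]\le e^{CL^{d-1}},
\]
where the sum is over all possible contours of these two kinds. Hence $\nu(N)=o(L^d)$.
On $\mathbb{Z}^d$, $N$ counts every vertex of $\Lambda'$ that belongs to an infinite
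contour. By periodicity, there is almost surely no such vertex.

\emph{Step 3: droplets do not percolate.} Take independent samples from two periodic Gibbs
states. Call a vertex covered if it lies in the box of a droplet of either sample. A chain
from $v$ is a sequence of distinct droplets, each from either sample, such that the first
box contains $v$ and consecutive boxes are within distance $1$. Let $b_\gamma$ be one plus
the longest side of $B_\gamma$. For small $x$,
$(b_\gamma+2)^de^{b_\gamma}\le x^{-|D_\gamma|/4}$. By Step 1 and Eq.~(\ref{eq:short}), the
expected sum of $\prod e^{b_\gamma}$ over the chains from $v$ with $m$ droplets is at most
$(Cx^{7/2})^m$. Summing over $m$ gives
\begin{equation}
\text{Prob(a covered path from $v$ reaches distance $r$)}\le e^{-r}.
\label{eq:perc}
\end{equation}

In one sample, any two vertices outside its boxes have the same label. To see this, join
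them by a path, pass to the skeleton, and erase the finitely many contours that meet the
path. The two labels are unchanged, and the path is now free of defects and faults.

Let $\Omega_\pi$ be the event that all contours are finite, that the union of the boxes has
only finite components, and that the label outside it is $\pi$. A change of finitely many
spins alters only finitely many droplets and preserves $\Omega_\pi$. It is therefore a tail
event. Thus $\nu$ is a mixture of the periodic Gibbs states $\nu(\,\cdot\,|\Omega_\pi)$.

\emph{Step 4: uniqueness for each label.} We use van den Berg's theorem:\cite{vdB} two
Markov fields with the same specification coincide if independent samples almost surely
have no infinite path of disagreement. If both samples in Step 3 lie in $\Omega_\pi$, an
edge on which they disagree has both ends covered. By Eq.~(\ref{eq:perc}), at most one
periodic Gibbs state $\mu^\pi$ is carried by $\Omega_\pi$.

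This state exists, because a limit point of $\mu_L$ is a translation-invariant Gibbs state
that is symmetric in the colors. It is extremal, because van den Berg's theorem also
applies to $\mu^\pi$ and its conditioning on any tail event of positive probability.
Uniqueness implies all the stated symmetries, and these give the form of the single-spin
distribution. Step 1 and Eq.~(\ref{eq:short}) give $1-p=O(x^4)$, since $|D_\gamma|\ge2$.

Finally, let $f$ and $f'$ be functions of the spins on edges $e$ and $e'$. Their covariance
is the mean of $f(s)[f'(s)-f'(s')]$ over independent samples $s,s'$ of $\mu^\pi$.
Exchanging the samples on the finite disagreement cluster of $e'$ preserves their joint
law, by the Markov property. It reverses the sign of the expression unless the cluster
contains $e$. Exponential decay follows from Eq.~(\ref{eq:perc}).
\end{proof}

For a nonperiodic Gibbs state, every limit of its averages over translations in growing
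cubes is a translation-invariant Gibbs state. Such a limit is therefore also a mixture of
the isotropic phases.

\subsection{Self-assembly in a finite system}

For $L\le x^{-10}$ faults need not be rare, and we bound the defects separately.

\begin{lemma}\label{lem:chess}
For any vertex set $S$ of the torus, the probability that all its vertices are defects is
at most $(d^{2d}x^2)^{|S|}$.
\end{lemma}

\begin{proof}
Cut the torus by the coordinate planes at integer and half-integer positions into $(2L)^d$
closed cells. Each cell contains one vertex and the midpoints of $d$ mutually perpendicular
edges at it. If $m$ is the number of equally colored pairs among these, then $H$ is the sum
of $2^{2-d}m$ over the cells. Given the spins on two opposite cutting planes, the two halves
of the torus are independent and have mirror-image laws. Thus $\mu_L$ is reflection positive
for all these planes.

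The chessboard estimate\cite{FILS,georgii} bounds the probability of simultaneous events in
distinct cells by a product. Each factor is the $(2L)^d$th root of the probability that the
corresponding event, repeated by reflections, occurs in every cell. Repeating a prescribed
coloring of one cell gives a single configuration with the same $m$ in all cells. The
partition function is at least $1$, so the factor is at most $x^{2^{2-d}m}$. A prescribed
coloring of all edges at $S$ thus has probability at most $\prod_{v\in S}x^{h_v}$.
Summing over the colorings completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fin}]
For $L\le L_0$, the excited configurations have total probability $O(x^2)$ and $P$ is
bounded, so the claim holds with $\theta=0$. Let $L>L_0$. We first show that the law of the
background is within $O(x^2)$ of a distribution of the form (\ref{eq:Q}).

Let $L\le x^{-10}$. A large cluster contains an $R$-connected set of $K$ defects. By
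Lemma~\ref{lem:chess}, one occurs with probability at most $CL^dx^{2K}\le Cx^{10d}$. If none
occurs, the skeleton is a ground state $g$ and equals the background. Its conditional law is
proportional to $\Xi(z_g)$. A uniform state is a reduction of $g$ by all its contours.
Lemma~\ref{lem:tension} and Eq.~(\ref{eq:PF}) therefore give Eq.~(\ref{eq:Q}).

Let $L>x^{-10}$. By Lemma~\ref{lem:peierls} and Eq.~(\ref{eq:long}), the background is
uniform except with probability $O(x^2)$, and the labels are equally likely. The same holds
for Eq.~(\ref{eq:Q}) with $\theta=0$, by the bound
\begin{equation}
\sum_{g\text{ nonuniform}}e^{-yP(g)}\le d!\,L^d\sum_{k\ge1}\big(CL^{d-2}e^{-cyL^2}\big)^k .
\label{eq:gs}
\end{equation}
It holds for all $y>0$ and is proved in the Appendix.

It remains to compare $\hat s$ with the background. For a line, let $S$ be the total number
of defects in the droplets whose boxes meet it. Equations~(\ref{eq:peierls}) and
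(\ref{eq:short}) give $\mu_L(x^{-S/4})\le e^L$. If $s$ differs from the background on half of
the line, then $S\ge cL$. The probability that this happens on some line is at most
$dL^{d-1}e^Lx^{cL/4}\le x^2$, provided $L_0$ is large and $x_0$ is small. Otherwise $\hat s$
equals the background whenever the latter is a ground state. A given edge differs from the
background with probability $O(x^4)$, again by Eq.~(\ref{eq:short}). This proves both claims.
\end{proof}

\subsection{Crossover from uniaxial to isotropic order}

\begin{proof}[Proof of Theorem~\ref{th:cross}]
We may work with $Q$. For $d=3$, a ground state with $n$ stacking faults has a weight between
$(te^{-\eta})^n$ and $(te^\eta)^n$, where $t=\lambda/L\le1$ and $\eta=CL^2x^{10}$.
The nonuniform states have at most $3[(1+te^\eta)^L-1]$ times the weight of the uniform ones.

If $L^2x^8\ge\ln L$, then $\lambda\le1/L$ and $te^\eta\le L^{-3/2}$, so this ratio tends to
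zero. If $L^2x^8<\ln L$, then $L\le x^{-5}$ for small $x$, and $\eta\to0$. This proves (c),
and it shows that $\eta\to0$ in cases (a) and (b).

In case (b), the relative weight of an even $n\ge2$ tends to $3\lambda_0^n/n!$ and is at most
$3(e^\eta\lambda)^n/n!$. Dominated convergence gives Eq.~(\ref{eq:poisson}). Given $n=2k$,
the rescaled fault positions tend to $2k$ independent uniform points on a circle. The total
length of every second arc has the beta distribution with parameters $(k,k)$, as claimed.

In case (a), describe the orientations by a cyclic sequence of signs with sum
$M=(2\phi-1)L$. Each of the nine choices of axis and color gives all such sequences. Put
$t'=te^\eta$. For $0<a\le1$, the transfer matrix for $\sum t'^{\,n}e^{\pm atM}$ has the
dominant eigenvalue
\[
\cosh(at)+\sqrt{\sinh^2(at)+t'^2}\le1+t'+2a^2t .
\]
The normalization of $Q$ is at least $(1+te^{-\eta})^L$. For $0<\varepsilon<1/2$, Markov's
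inequality with $a=\varepsilon/2$ gives
\[
Q(|M|\ge2\varepsilon L)\le36\exp\big[\lambda(2\sinh\eta-\varepsilon^2/2)\big]\to0 .
\]
This event includes the uniform states, so (a) follows.

For general $d$, Eq.~(\ref{eq:gs}) with $y=x^8/2$ tends to zero if $L^2x^8\ge A\ln L$ and $A$
is large. Conversely, take a uniform state and exchange the two colors in one of the $L^{d-2}$
planes parallel to the first two axes. This gives a ground state with $P=4(d-2)L^2$. If
$L^2x^8\le\frac15\ln L$, these states have a total weight of at least $L^{(d-2)/5-o(1)}$,
whereas the uniform states have weight $d!$.
\end{proof}

These results show where the picture of Ref.~\onlinecite{saito1} applies. The stacking entropy
does select the tetragonal order if $T\to0$ is taken first, and it continues to do so up to
$L_\mathrm{c}$. A random stacking, however, has about $L/2$ faults. It loses about $x^8L^3$ in
the logarithm of its weight and gains only $L\ln2$. The relation
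$F_\mathrm{tetra}<F_\mathrm{ortho}<F_\mathrm{iso}$ proposed there thus fails in the
thermodynamic limit at every sufficiently low positive temperature.

The quenches of Ref.~\onlinecite{saito1} used $L=50$ and $k_\mathrm{B}T=0.914|J|$, for which
$\lambda\approx23$. This is consistent with the many stacking faults seen there. The
comparison is only suggestive, since that temperature is outside the range of our proof and a
quenched sample need not be in equilibrium.

\section{Summary and Conclusion}
\label{sec:sum}

We have determined the low-temperature equilibrium order of the Potts model of self-assembling
isotropic junctions. In every dimension $d\ge3$, the infinite system has exactly $d!$ periodic
pure phases, and they have the symmetry of a single junction. In a finite system, a perfect
assembly is weighted by its number of twisted squares, each of which costs
$k_\mathrm{B}T[e^{-8\beta}+O(e^{-10\beta})]$. On the \textbf{\textit{reo}} net, this gives
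tetragonal order below $L_\mathrm{c}=\sqrt{2\beta}\,e^{4\beta}$, isotropic order above it, and
orthorhombic assemblies in the crossover. The limits $T\to0$ and $L\to\infty$ do not commute.

Because $L_\mathrm{c}$ grows exponentially with the coupling, large uniaxial assemblies can
still be in equilibrium. We have not evaluated $x_0$, and the proof does not reach the vicinity
of the order--disorder transition. It also leaves open how fast a quenched sample expels its
stacking faults. For $d\ge4$, we have found the size at which the assembly becomes uniform only
up to a constant factor.

\appendix*

\section{Counting of Contours and Ground States}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
A \emph{core} of $\gamma$ is a maximal $2R$-connected subset of $D_\gamma$. It is a union of
large clusters and so has at least $K$ vertices. Its \emph{marks} are the rungs within $2R$ of
it. At most $C^m$ marked cores with $m$ vertices can lie within $2R$ of a given edge or vertex.

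We explore $\gamma$ and keep a record. In case (a), we start with the marked core that contains
the given vertex. In case (b), we start with all rungs of the closed ladders. Whenever a core is
found, its marks count as found. We repeat the following steps, making all choices by a fixed
order.

\emph{Extension.} If some found rung has not been extended, take one. Record the possibly empty
set of unfound marked cores within $2R$ of it, and declare them found. Also declare its two
translates along its ladder found, except those with an end in a found core. The rung is now
extended.

\emph{Inspection.} If all found rungs have been extended, take one that has not been retired.
If an unfound rung lies within $2R$ of it, record one and declare it found; we call this a
success. Otherwise retire the rung.

The procedure stops when all found rungs are retired. Nothing unfound is then within $2R$ of
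anything found, so all of $\gamma$ has been found. The record so far always determines the next
step, and the full record determines $\gamma$.

Every rung is extended once and retired once. At an inspection, the found rungs form whole
ladders, so a success finds a new ladder. This ladder is not closed. The core at its end is
still unfound, since otherwise its marks would have revealed the ladder. The following
extensions find this core. The number of successes is therefore at most the number of cores,
which is at most $|D_\gamma|/K$.

Put $\delta=C_2x^{K/2}$ with a large constant $C_2$. Give an extension that records the cores
$X_1,\dots,X_m$ the weight $e^{-\delta}\prod_lx^{|X_l|/2}$. Give a retirement the weight
$e^{-\delta}$, a success the weight $x^{K/2}$, and the initial core $X$ in case (a) the weight
$x^{|X|/2}$. The weights of all possible outcomes add up to at most
$e^{-\delta}\exp(Cx^{K/2})$ for an extension, $e^{-\delta}+Cx^{K/2}$ for an inspection, and
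$Cx^{K/2}$ for the initial core. Each of these is at most $1$. Hence the products of the weights
along all complete records add up to at most $1$. The product for $\gamma$ is at least
$x^{|D_\gamma|}e^{-2\delta|F_\gamma|}$, and $2\delta\le x^9$ because $K\ge30$.
\end{proof}

\begin{proof}[Proof of Eq.~(\ref{eq:gs})]
For a vertex $a$, let $V_a$ be the set of vertices that share at least two coordinates with $a$.
It is connected and spans $O(L^{d-2})$ edges.

A ground state is determined by its labels on $V_a$. Indeed, define $f_i$ and $A_j$ as in the
proof of Lemma~\ref{lem:fill}, so that $\sum_if_i=1$. The operator $\prod_{j\ne i}(1-A_j)$
annihilates constants and all $f_j$ with $j\ne i$. It therefore annihilates $f_i=A_if_i$, which
expresses $f_i$ through its values on $V_a$.

By Eq.~(\ref{eq:PF}), $g$ has at most $P(g)$ faults. A given edge lies in $V_a$ for a fraction
$O(L^{-2})$ of the vertices $a$. For some $a$, the number $k$ of faults in $V_a$ thus satisfies
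$P(g)\ge ckL^2$. If $g$ is not uniform, then $k\ge1$. The state is specified by $a$, the label at
$a$, and these $k$ faults with their relative labels. There are at most $d!\,L^d(CL^{d-2})^k$
choices, and the sum over $k$ gives Eq.~(\ref{eq:gs}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{villain} J. Villain, R. Bidaux, J.-P. Carton, and R. Conte,
``Order as an effect of disorder,'' J. Phys. (Paris) \textbf{41}, 1263 (1980).

\bibitem{saito1} K. Saito, ``Uniaxial ordering by self-assembly of isotropic octahedral
junctions,'' arXiv:2503.00817 (2025).

\bibitem{saito2} K. Saito, ``Odd-even effect in the dominant order of self-assembly of cross
junctions in space dimension $d\ge3$,'' arXiv:2602.21673 (2026).

\bibitem{slawny} J. Slawny, ``Low-temperature expansion for lattice systems with many ground
states,'' J. Stat. Phys. \textbf{20}, 711 (1979).

\bibitem{BS} J. Bricmont and J. Slawny, ``Phase transitions in systems with a finite number of
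dominant ground states,'' J. Stat. Phys. \textbf{54}, 89 (1989).

\bibitem{PW} R. Pietig and F. J. Wegner, ``Low temperature expansion of the gonihedric Ising
model,'' Nucl. Phys. B \textbf{525}, 549 (1998), arXiv:hep-lat/9712002.

\bibitem{BK} M. Biskup and R. Koteck\'y, ``Forbidden gap argument for phase transitions proved by
means of chessboard estimates,'' Commun. Math. Phys. \textbf{264}, 631 (2006).

\bibitem{HP} D. Hadas and R. Peled, ``Columnar order in random packings of $2\times2$ squares on
the square lattice,'' arXiv:2206.01276 (2022).

\bibitem{georgii} H.-O. Georgii, \textit{Gibbs Measures and Phase Transitions}, 2nd ed.
(de Gruyter, Berlin, 2011).

\bibitem{timar} \'A. Tim\'ar, ``Boundary-connectivity via graph theory,''
Proc. Amer. Math. Soc. \textbf{141}, 475 (2013), arXiv:0711.1713.

\bibitem{vdB} J. van den Berg, ``A uniqueness condition for Gibbs measures, with application to
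the 2-dimensional Ising antiferromagnet,'' Commun. Math. Phys. \textbf{152}, 161 (1993).

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, ``Phase transitions and
reflection positivity. I,'' Commun. Math. Phys. \textbf{62}, 1 (1978).

\end{thebibliography}

\end{document}
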